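\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cloc}{c_{\mathrm{loc}}}
\newcommand{\kloc}{\kappa_{\mathrm{loc}}}
\newcommand{\kBE}{\kappa_{\mathrm{BE}}}

\title[The second-order term in the Bianchi--Egnell inequality]{On the sharp second-order term\\ in the one-dimensional fractional\\ Bianchi--Egnell inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The best constant in the Bianchi--Egnell inequality on the line is $4s/(3+2s)$, as conjectured by K\"onig and recently proved by Fang. For every $0<s<1/2$, we strengthen this sharp inequality by an explicit term of fourth order in the distance to the optimizers, with the optimal coefficient $\frac{s}{24}(\frac{3-2s}{3+2s})^2$. We also show that the second-order analogue of K\"onig's conjecture is true for $s\leq1/3$ and false for $s\geq5/12$, where the second-order quotient has a minimizer. The proof uses reflection positivity to reduce to functions with two mirror symmetries. Applied once, this reduction gives a short new proof of Fang's theorem. Applied twice, it gives the second-order term.
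\end{abstract}
\maketitle

\section{Introduction and main results}

Let $s\in(0,1/2)$ and $2^*=2/(1-2s)$. For real-valued $f\in\dot H^s(\R)$, we write $\|f\|_{\dot H^s}=\|(-\Delta)^{s/2}f\|_{L^2(\R)}$. By Lieb's theorem \cite{Lieb}, the deficit
$$\delta_s(f)\coloneqq\|f\|_{\dot H^s}^2-S_s\|f\|_{L^{2^*}(\R)}^2\geq0$$
in the sharp Sobolev inequality vanishes exactly on
$$\mathcal M_s\coloneqq\{t(\lambda^2+|x-b|^2)^{-(1-2s)/2}:t,b\in\R,\ \lambda>0\}\,.$$
Let $d_s(f)\coloneqq\operatorname{dist}_{\dot H^s}(f,\mathcal M_s)$. Extending work of Bianchi and Egnell \cite{BE}, Chen, Frank, and Weth \cite{CFW} bounded $\delta_s(f)$ below by a multiple of $d_s(f)^2$. K\"onig \cite{KoenigExceptional} conjectured that the sharp form of this bound is
\begin{equation}\label{eq:first}
\delta_s(f)\geq\cloc(s)\,d_s(f)^2\,,\qquad\cloc(s)\coloneqq\frac{4s}{3+2s}\,,
\end{equation}
with strict inequality outside $\mathcal M_s$. Peteranderl, Wei, and Wu \cite{PWW} proved this for $s$ near $1/2$, and Fang \cite{Fang} then proved it for all $s\in(0,1/2)$.

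Since \eqref{eq:first} is strict, one may ask for a further remainder term. We find one, with its optimal coefficient, in the whole range of $s$. Set
$$\kloc(s)\coloneqq\frac s{24}\Bigl(\frac{3-2s}{3+2s}\Bigr)^2\qquad\text{and}\qquad\beta(s)\coloneqq\frac{(3s-1)_+}{1-2s}\,.$$

\begin{theorem}\label{thm:main}
For every $s\in(0,1/2)$ and every $f\in\dot H^s(\R)\setminus\mathcal M_s$,
\begin{equation}\label{eq:main}
\delta_s(f)>\cloc(s)\,d_s(f)^2+\kloc(s)\,\frac{d_s(f)^4}{\|f\|_{\dot H^s}^2+\beta(s)\,d_s(f)^2}\,.
\end{equation}
Neither $\cloc(s)$ nor $\kloc(s)$ can be increased, even if $\beta(s)$ is replaced by an arbitrary nonnegative number.
\end{theorem}

The second-order analogue of K\"onig's problem concerns
$$\mathcal K_s(f)\coloneqq\frac{\bigl(\delta_s(f)-\cloc(s)d_s(f)^2\bigr)\|f\|_{\dot H^s}^2}{d_s(f)^4}\qquad\text{and}\qquad\kBE(s)\coloneqq\inf_{f\notin\mathcal M_s}\mathcal K_s(f)\,.$$
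In view of \eqref{eq:first}, one might expect that $\kBE=\kloc$ and that the infimum is never attained. This turns out to depend on $s$.

\begin{theorem}\label{thm:const}
\begin{enumerate}
\item[(a)] If $0<s\leq1/3$, then $\kBE(s)=\kloc(s)$. The infimum is not attained, and $d_s(f_j)/\|f_j\|_{\dot H^s}\to0$ along every minimizing sequence.
\item[(b)] If $5/12\leq s<1/2$, then $\kBE(s)<\kloc(s)$. Whenever this strict inequality holds, the infimum is attained.
\item[(c)] For every $0<s<1/2$, we have $\frac13\kloc(s)\leq\kBE(s)\leq\kloc(s)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:beta}
By (b), the term $\beta(s)$ cannot be removed from \eqref{eq:main}. Its rate of growth is also optimal: any admissible replacement $\tilde\beta(s)\geq0$ satisfies $\liminf_{s\uparrow1/2}(1-2s)\tilde\beta(s)\geq1/10$. We do not decide whether $\kBE=\kloc$ for $1/3<s<5/12$, and we do not compute $\kBE$ in case (b).
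\end{remark}

\subsection{Related results}
The number $\kloc$ is implicit in K\"onig's proof that \eqref{eq:first} holds near $\mathcal M_s$ \cite[Section 3]{KoenigExceptional}. That proof adapts a fourth-order expansion of Frank \cite{FrankDeg} and is asymptotic in nature. The global results \cite{PWW,Fang} give strictness in \eqref{eq:first}, and Fang also shows, without a rate, that minimizing sequences approach $\mathcal M_s$. In dimensions at least two, the first-order constant is already smaller than its local value \cite{KoenigSharp} and is attained \cite{KoenigExistence}. Theorem \ref{thm:const}(b) shows that this behavior reappears on the line one order later.

Fang's proof mixes the antipodally even and odd parts of a function. For $s<1/6$, it relies on a degree argument and a table of rational verifications. Our argument is different and uses neither his theorem nor the main theorem of \cite{PWW}. From \cite{PWW} we borrow the doubling of the angle, the comparison of $u$ with $|u|$, and the use of Poisson averages. Cutting a function into pieces of equal mass and reflecting them is the method by which Frank and Lieb \cite{FrankLieb} proved the sharp Hardy--Littlewood--Sobolev inequality. For reflections of fractional energies, see also Lopes and Mari\c s \cite{LopesMaris}.

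\subsection{Proof strategy}
Section \ref{sec:2} transfers the problem to the circle. In Section \ref{sec:3}, a conformal map gives the four quadrants equal critical mass, and each quadrant is reflected to a function of period $\pi$. On average, this lowers the energy but raises the square of the mean. We show that the first effect compensates for the second, up to a small error at high frequencies, which doubling the angle absorbs. Thus, an inequality on the doubled circle yields a stability inequality on the original one.

With the Sobolev inequality as input, the output is \eqref{eq:first}. In Section \ref{sec:4}, we take \eqref{eq:first} itself as input. This leads to an inequality for the distribution of the energy of a single bubble among the Fourier modes, which we prove with a three-term recurrence. Section \ref{sec:5} provides test functions and a bound at large distance, and Section \ref{sec:6} concludes.

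\section{Preliminaries}\label{sec:2}

All functions are real-valued, and decimals denote exact rational numbers. We abbreviate
$$a\coloneqq\frac12-s\,,\qquad p\coloneqq\frac1a\,,\qquad A\coloneqq a(1-a)=\frac14-s^2\,,\qquad c\coloneqq\cloc(s)=\frac{2s}{2-a}\,.$$

\subsection{Passing to the circle}
The facts in this subsection are standard; see \cite[Section 2]{PWW}. Norms, inner products, and Fourier coefficients on $\mathbb S^1$ refer to $\mathrm d\mu=\mathrm d\theta/(2\pi)$. For $u\in H^s(\mathbb S^1)$, let
$$E(u)\coloneqq\sum_{n\in\mathbb Z}\lambda_{|n|}|\widehat u(n)|^2\,,\qquad\lambda_n\coloneqq\frac{\Gamma(n+1-a)\Gamma(a)}{\Gamma(n+a)\Gamma(1-a)}\,.$$
Equivalently,
\begin{equation}\label{eq:kernel}
E(u)=\|u\|_2^2+\frac12\iint K(\theta-\varphi)(u(\theta)-u(\varphi))^2\dd\mu(\theta)\dd\mu(\varphi)\,,
\end{equation}
where
$$K(\theta)\coloneqq\frac{4s\,\Gamma(1+a)^2}{a\,\Gamma(1+2a)}\,|2\sin(\theta/2)|^{-1-2s}\geq\frac{p-2}2\,.$$
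For $z$ in the unit disk $\mathbb D$, let $P_z(\theta)=(1-|z|^2)/|e^{i\theta}-z|^2$. The \emph{bubble} $P_z^a$ has energy one, and the Fourier multiplier $\lambda_{|n|}$ maps it to $P_z^{1-a}$. Set
$$B(u)\coloneqq\sup_{z\in\mathbb D}\langle u,P_z^{1-a}\rangle^2\qquad\text{and}\qquad X(u)\coloneqq(1-c)(E(u)-B(u))\,.$$
The correlations $\langle u,P_z^{1-a}\rangle$ tend to zero as $|z|\to1$, so the supremum is attained.

Up to the common factor $S_s$, stereographic projection turns $\|f\|_{\dot H^s}^2$, $\delta_s(f)$, and $d_s(f)^2$ into $E(u)$, $E(u)-\|u\|_p^2$, and $E(u)-B(u)$. Hence, $\delta_s-c\,d_s^2$ becomes $B+X-\|u\|_p^2$. We keep the notation $\mathcal K_s(u)$ for the transformed quotient. The quantities $E$, $B$, and $\|\cdot\|_p$ are invariant under the conformal changes $u\mapsto|\Phi'|^a\,u\circ\Phi$, where $\Phi$ is an automorphism of $\mathbb D$.

\subsection{Doubling the angle}
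For $n\geq1$, let $\ell_n\coloneqq(1-c)\lambda_{2n}/\lambda_n$. As computed in \cite[Lemma 5.1]{PWW},
\begin{equation}\label{eq:ell}
\ell_1=1\qquad\text{and}\qquad\frac{\ell_{n+1}}{\ell_n}=1+\frac{2sA}{(2n+a)(2n+1+a)(n+1-a)}\,.
\end{equation}
The arithmetic--geometric mean inequality gives $\ell_{n+1}-\ell_n\geq4sA(2n+1)^{-3}$. Summing over $4\leq n\leq8$, we find
\begin{equation}\label{eq:ellgap}
\ell_n-\ell_4\geq0.012\,sA\qquad\text{for }n\geq9\,.
\end{equation}
We also need the constants
$$\eta\coloneqq\frac{sA}6<0.0081\,,\qquad\omega\coloneqq\frac\eta c=\frac{A(2-a)}{12}<\frac1{30}\,,\qquad h_n\coloneqq\frac{\ell_n-1}{\omega(c+\ell_n-1)}\,.$$
For $n=2,3,4$, the number $\lambda_{2n}/\lambda_n-1$ equals
$$\frac{12s}{(2+a)(3+a)}\,,\qquad\frac{2s(60-A)}{(3+a)(4+a)(5+a)}\,,\qquad\frac{48s(35-A)}{(4+a)(5+a)(6+a)(7+a)}\,,$$
respectively. It follows that
$$h_2=\frac2{2+A}\,,\qquad\frac{h_3}{h_2}=\frac{72}{60-A}\,,\qquad\frac{h_4}{h_2}=\frac{178-A}{4(35-A)}\,.$$
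Both ratios and their difference increase with $A\in[0,1/4]$. Evaluating them at the endpoints gives
\begin{gather}
h_3-h_2\geq\frac{h_2}5\,,\qquad h_4-h_3\geq\frac{h_2}{14}\,,\qquad h_4<1.3\,,\label{eq:h1}\\
\Bigl(1-\frac{h_2}{h_4}\Bigr)\frac{2+A}4<0.123\,,\qquad\Bigl(1-\frac{h_3}{h_4}\Bigr)\frac{(2+A)(6+A)}{36}<0.023\,.\label{eq:h2}
\end{gather}
Finally, since $542-2239A+500A^2>0$ on $[0,1/4]$, we have
\begin{equation}\label{eq:h3}
1/h_4\leq0.88-s^2/3\,.
\end{equation}

\subsection{Fourier coefficients of a bubble}
For $0<r<1$, let $b_n=b_n(r)\coloneqq\widehat{P_r^a}(n)$. The energy of $P_r^a$ in the $n$th mode and its tails are
$$m_0\coloneqq b_0^2\,,\qquad m_n\coloneqq2\lambda_nb_n^2\quad(n\geq1)\,,\qquad M_n\coloneqq\sum_{k\geq n}m_k\,.$$
We have $M_0=1$, and each $m_n$ tends to zero as $r\to1$. For $n\geq1$, define
$$\rho_n\coloneqq\frac n{n-1+a}\,\frac{b_n}{b_{n-1}}\qquad\text{and}\qquad\alpha_n\coloneqq1+\frac A{n(n+1)}\,.$$
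Then
\begin{equation}\label{eq:mratio}
m_1=2A\rho_1^2m_0\,,\qquad m_2=\frac{2+A}4\rho_2^2m_1\,,\qquad m_3=\frac{6+A}9\rho_3^2m_2\,.
\end{equation}
Up to normalization, the $b_n$ are the classical Laplace coefficients. We derive the properties that we need.

\begin{lemma}\label{lem:bubble}
Let $0<r<1$ and $n\geq1$.
\begin{enumerate}
\item[(i)] As $n\to\infty$, $\rho_n$ decreases to $r$, while $(1-a/n)\rho_n$ increases to $r$.
\item[(ii)] We have $\rho_{n+1}^{-1}-\rho_n^{-1}=J_n\rho_{n+1}$, where
$$J_n\coloneqq\alpha_n-\alpha_{n+1}\frac{\rho_{n+2}}{\rho_{n+1}}\leq\frac{a(n+1-a)}{n(n+1)^2}\,.$$
\item[(iii)] The derivatives in $r$ satisfy $M_n'>0$ and $M_{n+1}'=\alpha_n\rho_n\rho_{n+1}M_n'$.
\item[(iv)] We have $\lambda_nb_n\leq r^nb_0$ and $b_0\leq(1-r^2)^A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Collapsing the contour in the Fourier integral of $P_r^{1-a}$ onto $[0,r]$ gives
$$\lambda_nb_n=\frac{\sin\pi a}\pi(1-r^2)^{1-a}\int_0^rt^{n-a}(r-t)^{a-1}(1-rt)^{a-1}\dd t\,,\qquad n\geq0\,.$$
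These are the moments of a positive measure with support $[0,r]$. Their consecutive ratios $(1-a/n)\rho_n$ therefore increase to $r$. This proves the second part of (i) and the first part of (iv).

Taking Fourier coefficients in the identities
\begin{align*}
(1-2r\cos\theta+r^2)\partial_\theta P_r^a&=-2ar\sin\theta\,P_r^a\,,\\
(1-r^2)\partial_rP_r^a&=2\sin\theta\,\partial_\theta P_r^a+2a\cos\theta\,P_r^a\,,
\end{align*}
we obtain
\begin{align}
r+r^{-1}&=\rho_n^{-1}+\alpha_n\rho_{n+1}&&(n\geq1)\,,\label{eq:rec}\\
(1-r^2)b_n'&=(n-1+a)b_{n-1}-(n+1-a)b_{n+1}&&(n\geq0)\,.\label{eq:der}
\end{align}
The identity in (ii) is the difference of two consecutive cases of \eqref{eq:rec}. The bound on $J_n$ follows from the monotonicity of $(1-a/n)\rho_n$.

Suppose that $\rho_n\leq\rho_{n+1}$ for some $n$. Then $J_n\leq0$, so $\rho_{n+1}<\rho_{n+2}$. By induction, the sequence increases from $\rho_n$ to its limit $r$. But then $\rho_n^{-1}+\alpha_n\rho_{n+1}>\rho_n^{-1}+\rho_n\geq r^{-1}+r$, contrary to \eqref{eq:rec}. This proves (i).

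By \eqref{eq:der} and induction, $(1-r^2)M_{n+1}'=4(n+1-a)\lambda_nb_nb_{n+1}$ for $n\geq0$, which gives (iii). Finally, $(1-r^2)b_0'=-2A\rho_1b_0\leq-2Arb_0$, which completes (iv).
\end{proof}

\section{Reduction by two reflections}\label{sec:3}

We call $\psi$ \emph{symmetric} if $\psi(\theta)=\psi(-\theta)=\psi(\pi-\theta)$. In this case,
$$\psi(\theta)=\psi_0+2\sum_{n\geq1}\psi_n\cos2n\theta\,,$$
and we set
$$\mathcal S(\psi)\coloneqq\frac2{1-c}\sum_{n\geq5}(\ell_n-\ell_4)\lambda_n\psi_n^2\qquad\text{and}\qquad\gamma_0\coloneqq\frac c{1-c}=\frac{2s}{1+a}\,.$$

\subsection{The energy gained by a reflection}
For a Lipschitz function $\psi$ on $[0,\pi]$ that vanishes at both endpoints, let $\mathcal G(\psi)$ be the energy of its odd extension minus the energy of its even extension.

\begin{lemma}\label{lem:gain}
We have $\mathcal G(\psi)\geq0$. If $\psi$ is the restriction of a symmetric function, then
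$$\tfrac{10}9\gamma_0\,\psi_0^2\leq\mathcal G(\psi)+\mathcal S(\psi)\,.$$
\end{lemma}

\begin{proof}
\emph{Step 1: Reflection positivity.}
By \eqref{eq:kernel},
$$\mathcal G(\psi)=\frac1{\pi^2}\int_0^\pi\!\!\int_0^\pi K(\theta+\varphi)\psi(\theta)\psi(\varphi)\dd\theta\dd\varphi\,.$$
We use the identity \cite[5.13.2]{DLMF}
$$\frac1{2\pi}\int_\R|\Gamma(1-a+ik)|^2e^{k(\theta-\pi)}\dd k=\frac{\Gamma(2-2a)}{(2\sin(\theta/2))^{2-2a}}\,,\qquad0<\theta<2\pi\,.$$
Simplifying the constant with Euler's reflection formula, we get
$$\mathcal G(\psi)=\tan(\pi s)\int_\R\frac{|\Gamma(1-a+ik)|^2}{\Gamma(1-a)^2}\Bigl(\frac1\pi\int_0^\pi\psi(\theta)e^{k(\theta-\pi/2)}\dd\theta\Bigr)^2\dd k\geq0\,.$$

\emph{Step 2: A Cauchy weight.}
The quotient of Gamma functions equals
$$\prod_{j\geq0}\Bigl(1+\frac{k^2}{(j+1-a)^2}\Bigr)^{-1}\geq\frac1{\cosh\pi k}\,.$$
For symmetric $\psi$, the expression being squared in Step 1 is
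$$\frac{\sinh(\pi k/2)}{\pi k/2}\Bigl(\psi_0+2\sum_{n\geq1}\psi_ne_{2n}(k)\Bigr)\,,\qquad e_t(k)\coloneqq\frac{k^2}{k^2+t^2}\,.$$
Let $\xi\coloneqq\sqrt2/\pi$. Since $\cosh\pi k\geq1+k^2/\xi^2$,
$$\frac{\sinh^2(\pi k/2)}{(\pi k/2)^2\cosh\pi k}=\frac{\xi^2}{k^2}\Bigl(1-\frac1{\cosh\pi k}\Bigr)\geq\frac{\xi^2}{\xi^2+k^2}\,.$$
For the probability measure $\xi\dd k/(\pi(\xi^2+k^2))$, the means of $e_t$ and $e_te_{t'}$ are
$$\frac\xi{\xi+t}\qquad\text{and}\qquad\frac{\xi^2+\xi tt'/(t+t')}{(\xi+t)(\xi+t')}\,.$$
Set $x_n\coloneqq2\psi_n/(\xi+2n)$ and $F(t)\coloneqq\sum_{n\geq1}x_ne^{-t/(2n)}$. We conclude that
\begin{equation}\label{eq:gain}
\mathcal G(\psi)\geq\sqrt2\tan(\pi s)\Bigl[\Bigl(\psi_0+\xi\sum_{n\geq1}x_n\Bigr)^2+\xi\|F\|_{L^2(\R_+)}^2\Bigr]\,.
\end{equation}

\emph{Step 3: A Blaschke product.}
We estimate $\sum x_n$ by a device familiar from the M\"untz--Sz\'asz theorem. Let
$$\Pi(\tau)\coloneqq\prod_{j=1}^{20}\frac{2j\tau-1}{2j\tau+1}\qquad\text{and}\qquad\Pi_n\coloneqq\Pi\Bigl(\frac1{2n}\Bigr)=\prod_{j=1}^{20}\frac{n-j}{n+j}\,.$$
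Then $1-\Pi$ is the Laplace transform of a linear combination $\phi$ of the functions $e^{-t/(2j)}$, $j\leq20$. Thus $\int_0^\infty\phi(t)e^{-t/(2n)}\dd t=1-\Pi_n$, which equals one for $n\leq20$. Consequently,
$$\|\phi\|_{L^2(\R_+)}^2=\phi(0)=\lim_{\tau\to\infty}\tau(1-\Pi(\tau))=\sum_{j=1}^{20}\frac1j<3.6$$
and
\begin{equation}\label{eq:split}
\psi_0=\Bigl(\psi_0+\xi\sum_{n\geq1}x_n\Bigr)-\xi\int_0^\infty\phi F\dd t-\xi\sum_{n>20}\Pi_nx_n\,.
\end{equation}
For $n>20$, we have $\Pi_n/\Pi_{n+1}=1-420/(n(n+1))$. Hence,
$$\Pi_{n+1}^2-\Pi_n^2\geq\frac{840}{n(n+1)}\Pi_n^2\geq\frac{800}{n^2}\Pi_n^2\,,$$
and summation gives $\sum_{n>20}\Pi_n^2/n^2\leq1/800$.

\emph{Step 4: Collecting the constants.}
From $\tan x\geq x+x^3/3$, we get
$$\frac{\sqrt2\tan(\pi s)}{\gamma_0}\geq3.33\Bigl(1-\frac23s+2.19s^2\Bigr)\geq3.15\,.$$
By \eqref{eq:ellgap} and $\lambda_n/(1-c)\geq\lambda_2$,
$$\mathcal S(\psi)\geq0.012(1-a)^2(2-a)\gamma_0\sum_{n>20}\psi_n^2\geq0.0045\,\gamma_0\sum_{n>20}n^2x_n^2\,.$$
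We apply the Cauchy--Schwarz inequality to \eqref{eq:split} and use \eqref{eq:gain} to obtain
$$\gamma_0\psi_0^2\leq\Bigl(\frac{1+3.6\,\xi}{3.15}+\frac{\xi^2}{800\cdot0.0045}\Bigr)(\mathcal G(\psi)+\mathcal S(\psi))\,.$$
The first factor is less than $0.833+0.057<0.9$.
\end{proof}

\subsection{From the doubled circle to arbitrary functions}

\begin{proposition}\label{prop:transfer}
Let $0\leq\epsilon_0,\epsilon_1\leq c/25$. Suppose that all $w\in H^s(\mathbb S^1)$ satisfy
\begin{equation}\label{eq:doubled}
\|w\|_p^2\leq(1+\epsilon_0)\widehat w(0)^2+(1-\epsilon_1)\sum_{n\neq0}\ell_{\min\{|n|,4\}}\lambda_{|n|}|\widehat w(n)|^2\,.
\end{equation}
Then all $u\in H^s(\mathbb S^1)$ satisfy
$$\|u\|_p^2\leq(1+\epsilon_0)B(u)+(1-\epsilon_1)X(u)\,.$$
\end{proposition}

\begin{proof}
By density, we may assume that $u$ is a nonzero trigonometric polynomial. Set $\nu\coloneqq(1-c)(1-\epsilon_1)$ and $\gamma\coloneqq(1+\epsilon_0)/\nu-1$. Since $c<1/2$,
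$$0\leq\gamma\leq\frac{1.08}{0.98}\gamma_0\leq\frac{10}9\gamma_0\,.$$
For symmetric $\psi(\theta)=w(2\theta)$, assumption \eqref{eq:doubled} reads
\begin{equation}\label{eq:symm}
\|\psi\|_p^2\leq\nu\mathcal Q(\psi)\,,\qquad\mathcal Q(\psi)\coloneqq E(\psi)+\gamma\psi_0^2-\mathcal S(\psi)\,.
\end{equation}

\emph{Step 1: Four quadrants of equal mass.}
Starting from any point, divide the circle into four arcs of equal measure with respect to $|u|^p\dd\mu$. The two hyperbolic geodesics joining opposite division points meet at an angle that depends continuously on the starting point. When the starting point moves to the next division point, this angle is replaced by its supplement. It therefore equals $\pi/2$ for some starting point. An automorphism of $\mathbb D$ maps the coordinate axes to these two geodesics. After the corresponding conformal change, $u$ is smooth and $|u|^p$ has the same integral over each quadrant.

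\emph{Step 2: Reflecting the quadrants.}
Let $V$ be the group of order four generated by the reflections in the axes. Decompose $u=\sum_\chi u_\chi$ over the characters of $V$, so that $u_\chi\circ g=\chi(g)u_\chi$. Let $\psi^\chi$ be the symmetric function that agrees with $u_\chi$ on $[0,\pi/2]$. For $g\in V$, the symmetric function $\sum_\chi\chi(g)\psi^\chi$ agrees there with $u\circ g$, so it has the same $L^p$-norm as $u$. We apply \eqref{eq:symm} to it and average over $g$. By orthogonality of the characters,
$$\|u\|_p^2\leq\nu\sum_\chi\mathcal Q(\psi^\chi)\,.$$

For the trivial character, $\mathcal Q(\psi^\chi)\leq E(u_\chi)+\gamma\widehat u(0)^2$. For the other three, we claim that $\mathcal Q(\psi^\chi)\leq E(u_\chi)$. If $u_\chi$ is odd under $\theta\mapsto-\theta$ and even under $\theta\mapsto\pi-\theta$, then $E(u_\chi)=E(\psi^\chi)+\mathcal G(\psi^\chi)$, and the claim follows from Lemma \ref{lem:gain}. The opposite parities reduce to this case by a rotation through $\pi/2$, which preserves $\mathcal Q$. If $u_\chi$ is odd under both reflections, we first replace it by its even extension from the right half circle. This does not increase the energy, since $\mathcal G\geq0$, and it leads to the first case.

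Summing over $\chi$ gives $\|u\|_p^2\leq\nu(E(u)+\gamma\widehat u(0)^2)\leq\nu(E(u)+\gamma B(u))$, which is the assertion.
\end{proof}

Since $\ell_n\geq1$, the Sobolev inequality implies \eqref{eq:doubled} with $\epsilon_0=\epsilon_1=0$. We thus recover Fang's inequality \eqref{eq:first}, in the form
\begin{equation}\label{eq:BE}
\|u\|_p^2\leq(1-c)E(u)+cB(u)\,.
\end{equation}

\section{The inequality on the doubled circle}\label{sec:4}

We now use \eqref{eq:BE} to prove \eqref{eq:doubled} with $\epsilon_1>0$. Let $s_*\coloneqq\min\{s,1/3\}$ and
$$\sigma\coloneqq\begin{cases}1&\text{if }s\leq0.28\,,\\1-\frac76s_*^2&\text{if }s>0.28\,,\end{cases}\qquad\qquad\tilde\sigma\coloneqq\sigma-0.02\,.$$
Note that $\max\{4A,47/54\}\leq\sigma\leq1$.

\subsection{The energy distribution of a bubble}
The two sides of the next inequality agree to leading order as $r\to0$. This is why the final constant is sharp.

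\begin{lemma}\label{lem:distribution}
For $0<r<1$,
\begin{equation}\label{eq:distribution}
\Sigma\coloneqq h_2m_2+h_3m_3+h_4M_4\geq\frac{M_1^2}{4Am_0+\tilde\sigma M_1}\,.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:h3},
\begin{equation}\label{eq:cases}
\begin{aligned}
\tilde\sigma-4A&\geq-0.02\,,&\tilde\sigma-1/h_4&\geq0.1&&\text{if }s\leq0.28\,,\\
\tilde\sigma-4A&\geq\tfrac{17}6s_*^2-0.02>0\,,\quad&\tilde\sigma-1/h_4&\geq0.1-\tfrac56s_*^2>0&&\text{if }s>0.28\,.
\end{aligned}
\end{equation}
Let $D(r)$ be the left side of \eqref{eq:distribution} minus the right side. Its limits at $r=0$ and $r=1$ are $0$ and $h_4-1/\tilde\sigma>0$. It is therefore enough to show that $D>0$ at every critical point in $(0,1)$.

\emph{Step 1: An algebraic lower bound.}
Fix a critical point and put
$$v\coloneqq\rho_1\rho_2\,,\qquad x\coloneqq\rho_2\rho_3\,,\qquad y\coloneqq\frac{M_1}{4Am_0+\tilde\sigma M_1}\in(0,1/\tilde\sigma)\,.$$
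Since $m_0=1-M_1$, the right side of \eqref{eq:distribution} has derivative $(2y-(\tilde\sigma-4A)y^2)M_1'$. On the left, we write $\Sigma=h_2M_2+(h_3-h_2)M_3+(h_4-h_3)M_4$. Lemma \ref{lem:bubble}(iii), \eqref{eq:h1}, and $h_2\alpha_1=1$ then give
\begin{equation}\label{eq:critical}
2y-(\tilde\sigma-4A)y^2\geq v\Bigl(1+\frac x5+\frac{x\rho_3\rho_4}{14}\Bigr)\,.
\end{equation}
Next, we insert $M_4=M_1-m_1-m_2-m_3$ and $M_1=4Am_0y/(1-\tilde\sigma y)$ into $D=\Sigma-yM_1$. By \eqref{eq:mratio} and \eqref{eq:h2},
$$\frac D{2Ah_4m_0}\geq2y+\frac{2(\tilde\sigma-1/h_4)y^2}{1-\tilde\sigma y}-\rho_1^2-0.123v^2-0.023\rho_3^2v^2\,.$$
Lemma \ref{lem:bubble}(ii) shows that $\rho_1^2=v+J_1v^2$. Using \eqref{eq:critical} for the term $2y$, we arrive at $D\geq2Ah_4m_0v^2R$, where
\begin{align*}
R&\coloneqq\frac{\rho_3}{5\rho_1}+\frac{y^2}{v^2}\,\Xi+\rho_3^2\Bigl(\frac{\rho_4}{14\rho_1}-0.023\Bigr)-J_1-0.123\,,\\
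\Xi&\coloneqq\tilde\sigma-4A+\frac{2(\tilde\sigma-1/h_4)}{1-\tilde\sigma y}\,.
\end{align*}
By Lemma \ref{lem:bubble}(i), $\rho_n/\rho_1\geq n(1-a)/(n-a)$. In particular, $\rho_4/\rho_1\geq4/7$, so the third term of $R$ is at least $0.017\rho_3^2$. It remains to prove that $R>0$.

\emph{Step 2: The case $s>0.28$.}
Here $a<0.22$, so $\rho_3/\rho_1\geq0.84$ and $J_1\leq0.098$. By \eqref{eq:cases} and \eqref{eq:critical}, we have $y\geq v/2$ and $\Xi\geq0.18+\frac76s_*^2\geq0.27$. Hence,
$$R\geq0.168+0.067-0.098-0.123>0\,.$$

\emph{Step 3: The case $s\leq0.28$.}
Lemma \ref{lem:bubble} gives $\rho_3^2\leq x\leq v$, $J_1\leq3/16$, and $J_2\leq5/72$. It also gives
$$\frac{\rho_3}{\rho_1}=1-\rho_3^2J_2-xJ_1\geq1-0.26x\,,\qquad J_1=\frac A3+\alpha_2\rho_3^2J_2\leq\frac1{12}+0.073\rho_3^2\,.$$
Therefore,
$$R\geq\frac{y^2}{v^2}\,\Xi-0.007-0.108x\,.$$
Since $\tilde\sigma=0.98$, \eqref{eq:critical} implies $2.03y\geq v(1+x/5)$. Thus,
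$$\frac{y^2}{v^2}\geq0.24\Bigl(1+\frac x5\Bigr)^2\qquad\text{and}\qquad\tilde\sigma y\geq0.48x\Bigl(1+\frac x5\Bigr)\,.$$
By \eqref{eq:cases} and the first four terms of the geometric series,
$$\Xi\geq\frac{0.2}{1-\tilde\sigma y}-0.02\geq0.18+0.096x+0.065x^2+0.04x^3\,.$$
Multiplying out, we conclude that
\begin{align*}
R&\geq0.036-0.068x+0.026x^2+0.016x^3\\
&=0.036(1-x)^2+0.006x^2+0.016x\bigl(x-\tfrac12\bigr)^2>0\,.\qedhere
\end{align*}
\end{proof}

\subsection{Improving the inequality}

\begin{proposition}\label{prop:improved}
Let $0\leq t\leq1/\sigma$ and $\zeta\coloneqq2t-\sigma t^2$. Then $\epsilon_0\coloneqq4A\eta t^2$ and $\epsilon_1\coloneqq\eta\zeta$ lie in $[0,c/25]$, and \eqref{eq:doubled} holds.
\end{proposition}

\begin{proof}
Both numbers lie between $0$ and $\eta/\sigma=c\omega/\sigma\leq c/25$.

\emph{Step 1: Reduction to a single bubble.}
Define positive numbers $q_n$ by
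$$\frac c{q_0}=c+\epsilon_0\qquad\text{and}\qquad\frac c{q_n}=c-1+(1-\epsilon_1)\ell_{\min\{n,4\}}\quad(n\geq1)\,.$$
For $|z|=r$, the Cauchy--Schwarz inequality gives
$$c\,\langle w,P_z^{1-a}\rangle^2\leq\Bigl(\sum_{n\geq0}m_nq_n\Bigr)\sum_{n\in\mathbb Z}\frac c{q_{|n|}}\lambda_{|n|}|\widehat w(n)|^2\,.$$
In view of \eqref{eq:BE}, it suffices to prove that $\sum m_nq_n\leq1$ for $0<r<1$. Set $g_n\coloneqq(1-q_n/q_1)/\omega$. Since $1/q_1=1-\omega\zeta$ and $g_1=0$, we have to show that
\begin{equation}\label{eq:goal}
(g_0-\zeta)m_0-\zeta M_1+\sum_{n\geq2}g_nm_n\geq0\,.
\end{equation}

\emph{Step 2: Bounds for the coefficients.}
Let
$$L\coloneqq1-2\omega t>0.9\qquad\text{and}\qquad\Lambda\coloneqq1-(\omega-0.01)\zeta=L+\omega\sigma t^2+0.01\zeta\,.$$
We have $g_0=(\zeta+4At^2)/(1+4A\omega t^2)\leq2t$, because $4A\leq\sigma$. Hence,
$$g_0-\zeta=4At^2(1-\omega g_0)\geq4At^2L\,.$$
For $n=2,3,4$, the definitions give
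$$\frac{h_n}{g_n}=1-(1-\omega h_n)\frac{(\omega-\eta)\zeta}{1-\eta\zeta}\leq1-(\omega-\eta-\omega^2h_n)\zeta\leq\Lambda\,,$$
since $\eta+\omega^2h_n<0.0081+1.3/900<0.01$. So the sum in \eqref{eq:goal} is at least $\Sigma/\Lambda$.

\emph{Step 3: Conclusion.}
Lemma \ref{lem:distribution} implies $\Sigma\geq2\tau M_1-\tau^2(4Am_0+\tilde\sigma M_1)$ for every $\tau\in\R$. We choose $\tau=t\sqrt{L\Lambda}$, so that the terms containing $m_0$ cancel. Using $2\sqrt{L/\Lambda}\geq2-(\Lambda-L)/L$, we bound the left side of \eqref{eq:goal} below by
\begin{align*}
M_1t\Bigl(2\sqrt{L/\Lambda}-2+t(\sigma-\tilde\sigma L)\Bigr)&\geq M_1t\Bigl(t(\sigma-\tilde\sigma L)-\frac{\Lambda-L}L\Bigr)\\
&=\frac{M_1t^3}L\bigl(\omega(2\tilde\sigma L-\sigma)+0.01(\sigma-4\omega)\bigr)\,.
\end{align*}
This is nonnegative, since $2\tilde\sigma L>1\geq\sigma>4\omega$.
\end{proof}

\section{Near and far from the optimizers}\label{sec:5}

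\subsection{A sixth-order expansion}
The leading term in the next lemma is K\"onig's \cite[Section 3]{KoenigExceptional}. We need one term more.

\begin{lemma}\label{lem:test}
There are functions $u_\epsilon$ with $B(u_\epsilon)=1$ and $0<X_\epsilon\coloneqq X(u_\epsilon)\to0$ such that
$$1+X_\epsilon-\|u_\epsilon\|_p^2=\frac s{24}X_\epsilon^2\bigl(1-\Theta X_\epsilon+O(X_\epsilon^2)\bigr)\,,$$
where
$$\Theta\coloneqq\frac{864+4320a-5358a^2+1403a^3-411a^4+45a^5+a^6}{576A(15-A)}\,.$$
\end{lemma}

\begin{proof}
Let $q\coloneqq p-2$ and
$$t_2\coloneqq\frac{(2+a)(3+a)}{12a}\,,\quad k\coloneqq\frac{16a(15-A)}{(2+a)(3+a)(4+a)(5+a)}\,,\quad t_3\coloneqq\frac{8-A}{12ak}\,.$$
Then $\lambda_4/\lambda_2=1+q/(2t_2)$ and $\lambda_6/\lambda_2=1+qk$. For small $\epsilon>0$, we take
$$u_\epsilon\coloneqq1+2\epsilon\cos2\theta+2t_2\epsilon^2\cos4\theta+2t_3\epsilon^3\cos6\theta\,.$$
By Lemma \ref{lem:bubble}(iv), $|\langle u_\epsilon,P_z^{1-a}\rangle|\leq e^{-A|z|^2}(1+3\epsilon|z|^2)\leq1$. Thus $B(u_\epsilon)=1$ and
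$$X_\epsilon=2(p-1)\bigl(\epsilon^2+(t_2^2+qt_2/2)\epsilon^4+(1+qk)t_3^2\epsilon^6\bigr)\,.$$
Up to $O(\epsilon^8)$, the moments $I_j\coloneqq\int(u_\epsilon-1)^j\dd\mu$ are $I_1=I_7=0$ and
\begin{gather*}
I_2=2\epsilon^2+2t_2^2\epsilon^4+2t_3^2\epsilon^6\,,\qquad I_3=6t_2\epsilon^4+12t_2t_3\epsilon^6\,,\\
I_4=6\epsilon^4+(24t_2^2+8t_3)\epsilon^6\,,\qquad I_5=40t_2\epsilon^6\,,\qquad I_6=20\epsilon^6\,.
\end{gather*}
With $I\coloneqq\frac2p\sum_{j=2}^6\binom pjI_j$, we have
$$\|u_\epsilon\|_p^2=1+I-\frac q4I^2+\frac{q(p-1)}{12}I^3+O(\epsilon^8)\,.$$
Collecting powers gives $1+X_\epsilon-\|u_\epsilon\|_p^2=q(p-1)(C_4\epsilon^4+C_6\epsilon^6)+O(\epsilon^8)$, where
\begin{align*}
C_4&=\frac{p+1}2-t_2=\frac{1-a}{12}\,,\\
C_6&=2kt_3^2-\Bigl(4t_2+\frac{2(p-3)}3\Bigr)t_3+4t_2^2+\frac{4(p^2-p-3)}3t_2-\frac{2p^3+3p^2-8p-9}9\\
&=\frac{16+20a+4a^2+9a^3-2a^4+a^5}{36a^3}-\frac{(8-A)^2}{72a^2k}\,.
\end{align*}
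We now express $\epsilon^2$ through $X_\epsilon$. The claim follows from the identities
$$\frac{qC_4}{4(p-1)}=\frac s{24}\qquad\text{and}\qquad\frac{2t_2^2+qt_2-C_6/C_4}{2(p-1)}=\Theta\,.\qedhere$$
\end{proof}

\subsection{A bound at large distance}
The following is an explicit version of the estimate by Poisson averages in the proof of \cite[Lemma 3.1]{PWW}. It is needed only for Theorem \ref{thm:const}(c).

\begin{lemma}\label{lem:far}
If $p\geq3$, $u\geq0$, and $\widehat u(0)=B(u)=1$, then
$$\|u\|_p^p\leq1+\tfrac32p\,(E(u)-1)\,.$$
\end{lemma}

\begin{proof}
Let $U(r)\coloneqq\|P_r\|_\infty^a=(\frac{1+r}{1-r})^a$. Since $u\geq0$ and $B(u)=1$, we have $P_r*u\leq U(r)$, and hence $(u-U(r))_+\leq|u-P_r*u|$. By Taylor's formula,
$$u^p\leq1+p(u-1)+\binom p2\Bigl((u-1)^2+\int_0^1(u-U(r))_+^2\dd(U(r)^{p-2})\Bigr)\,.$$
Integrating over the circle gives $\|u\|_p^p\leq1+\frac p2\lambda_1\sum_{n\neq0}W_{|n|}|\widehat u(n)|^2$, where
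$$W_n\coloneqq1+\int_0^1(1-r^n)^2\dd(U(r)^{p-2})=\int_0^1\Bigl(\frac{1+r}{1-r}\Bigr)^{2s}2nr^{n-1}(1-r^n)\dd r\,.$$
By Jensen's inequality and the convexity of $1/x$ on $[n,2n]$,
$$W_n^{1/(2s)}\leq2n\sum_{j=n}^{2n-1}\Bigl(\frac1j+\frac1{j+1}\Bigr)\leq3n\,.$$
By \eqref{eq:ell}, the ratio $\lambda_{2n}/\lambda_n$ increases to its limit $2^{2s}$. Therefore, $n^{-2s}\lambda_n$ is at least its own limit $\Gamma(a)/\Gamma(1-a)$, and
$$\frac{\lambda_n}{\lambda_1}\geq\frac{\Gamma(1+a)}{\Gamma(2-a)}n^{2s}\geq e^{-a}n^{2s}\,.$$
Hence $\lambda_1W_n\leq3(e/9)^a\lambda_n\leq3\lambda_n$.
\end{proof}

\section{Completion of the proofs}\label{sec:6}

\subsection{The second-order inequality}
Let $u$ be such that $X=X(u)>0$, and write $E=E(u)$ and $B=B(u)$. We apply Propositions \ref{prop:transfer} and \ref{prop:improved} with $t=X/(4AB+\sigma X)$. This gives
\begin{equation}\label{eq:strong}
B+X-\|u\|_p^2\geq\frac{\eta X^2}{4AB+\sigma X}=\kloc\frac{(E-B)^2}{B+N(E-B)}\,,
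\end{equation}
where
$$N\coloneqq\frac{\sigma(1-c)}{4A}=\frac{\sigma(3-2s)}{(3+2s)(1-4s^2)}\,.$$
Inequality \eqref{eq:main} follows once we know that $N<1+\beta(s)$. For $s\leq0.28$, this is equivalent to $3s+2s^2<1$. For $0.28<s\leq1/3$, it is equivalent to $\frac{17}2s+\frac{31}3s^2<4$. Both inequalities hold at the right endpoint, and hence throughout. For $s>1/3$,
$$\frac N{1+\beta(s)}=\frac{47}{54}\cdot\frac{3-2s}{s(1+2s)(3+2s)}\leq\frac{47}{54}\cdot\frac{63}{55}<1\,.$$
The functions in Lemma \ref{lem:test} show that both constants are optimal, whatever the value of $\beta$. This proves Theorem \ref{thm:main}.

\subsection{Comparison with the local constant}
Lemma \ref{lem:test} gives
\begin{equation}\label{eq:Kexp}
\mathcal K_s(u_\epsilon)=\kloc\Bigl(1+\Bigl(\frac1{1-c}-\Theta\Bigr)X_\epsilon+O(X_\epsilon^2)\Bigr)\,,
\end{equation}
so $\kBE\leq\kloc$ for all $s$. If $s\leq1/3$, then $N<1$, and \eqref{eq:strong} reads
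$$\mathcal K_s(u)\geq\frac{\kloc}{1-(1-N)(E-B)/E}\,.$$
This proves Theorem \ref{thm:const}(a).

If $a\leq1/12$, then
$$\Theta\geq\frac{1+4.4a}{10A}>\frac{2-a}{1+a}=\frac1{1-c}\,.$$
Indeed, the strict inequality is equivalent to $1-14.6a+34.4a^2-10a^3>0$, and this polynomial decreases on $[0,1/12]$ and is positive at $1/12$. By \eqref{eq:Kexp}, we conclude that $\kBE<\kloc$ for $s\geq5/12$. The same expansion shows that an admissible $\tilde\beta$ satisfies $1+\tilde\beta\geq(1-c)\Theta$, which gives the bound in Remark \ref{rem:beta}.

For the remaining two subsections, let $0\leq\kappa\leq\kloc<1/48$, and define
$$\Psi_\kappa(E,B)\coloneqq E-c(E-B)-\kappa(E-B)^2/E\qquad\text{for }0\leq B\leq E\,,$$
with $\Psi_\kappa(0,0)=0$. Then $\mathcal K_s(u)\geq\kappa$ means that $\|u\|_p^2\leq\Psi_\kappa(E(u),B(u))$. Moreover,
\begin{equation}\label{eq:Psi}
\partial_E\Psi_\kappa\geq1-c-\kappa>0.47\qquad\text{and}\qquad0\leq\partial_B\Psi_\kappa\leq1\,.
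\end{equation}

\subsection{Attainment}
Suppose that $\kappa\coloneqq\kBE<\kloc$. By part (a), $p>6$. We adapt the compactness argument of \cite{KoenigExistence}. Let $(u_j)$ be a minimizing sequence with $E(u_j)=1$ and $B(u_j)\to B_*$. Then $B_*<1$ by \eqref{eq:strong}, and $\|u_j\|_p^2\to\Psi_\kappa(1,B_*)>0$.

By \cite{Gerard}, a bounded sequence in $\dot H^s(\R)$ that does not tend to zero in $L^{2^*}$ has a subsequence with a nonzero weak limit, after translations and dilations. We may thus assume that $u_j=u+v_j$, where $u\neq0$ and $v_j\to0$ weakly and almost everywhere. We pass to a subsequence along which all limits below exist. Then $E(v_j)\to1-E(u)$. The correlations of $v_j$ tend to zero locally uniformly in $\mathbb D$, and those of $u$ vanish at the boundary. Hence, $B_*=\max\{B(u),\lim B(v_j)\}$.

Let $E_+\geq E_-$ be the numbers $E(u)$ and $1-E(u)$ in decreasing order. Similarly, let $Y_+\geq Y_-$ be the numbers $\|u\|_p^2$ and $\lim\|v_j\|_p^2$. The definition of $\kappa$ and the monotonicity of $\Psi_\kappa$ give $Y_+\leq\Psi_\kappa(E_+,B_*)$. The Sobolev inequality gives $Y_-\leq E_-$. By the Brezis--Lieb lemma \cite{BrezisLieb},
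$$\Psi_\kappa(1,B_*)=\bigl(Y_+^{p/2}+Y_-^{p/2}\bigr)^{2/p}\leq Y_++\frac2pY_-\leq\Psi_\kappa(E_+,B_*)+\frac13E_-\,.$$
By \eqref{eq:Psi}, this forces $E_-=0$. Since $u\neq0$, the sequence converges strongly. Its limit satisfies $B(u)<E(u)$ and is a minimizer. This completes the proof of Theorem \ref{thm:const}(b).

\subsection{The uniform lower bound}
It remains to show that $\mathcal K_s\geq\kloc/3$ for $s>1/3$. In this range,
$$N=\frac{47(1+a)}{216a(1-a)(2-a)}\,.$$
On $0<a\leq1/6$, the function $N$ decreases and $aN$ increases, and $N<3$ at $a=1/24$. If $a\geq1/24$, the claim therefore follows from \eqref{eq:strong}. From now on, let $p>24$, so that $N\leq p/8$.

We first reduce to nonnegative functions, as in \cite[Proposition 2.3]{PWW}. After a conformal change, $B(|u|)=\|u\|_1^2$. Then $0\leq B(|u|)-B(u)\leq4\|u_+\|_1\|u_-\|_1$, while \eqref{eq:kernel} gives $E(u)-E(|u|)\geq2(p-2)\|u_+\|_1\|u_-\|_1$. By \eqref{eq:Psi}, replacing $u$ by $|u|$ does not increase $\Psi_\kappa(E(u),B(u))$. So we may assume that $u\geq0$ and $\widehat u(0)=B(u)=1$. Let $y\coloneqq E(u)-1$.

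If $py\leq16$, then $1+Ny\leq3$, and \eqref{eq:strong} gives the claim. If $py\geq16$, then
$$(1+0.49y)^{p/2}\geq(1+0.02py)^{12}\geq1+\tfrac32py\geq\|u\|_p^p\,.$$
Here we used Bernoulli's inequality, then convexity together with $1.32^{12}>25$, and finally Lemma \ref{lem:far}. Since $X=(1-c)y\geq y/2$, we obtain $1+X-\|u\|_p^2\geq0.01y$. Hence $\mathcal K_s(u)\geq0.01>\kloc/3$. This proves Theorem \ref{thm:const}(c).

\end{document}
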